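# Sharp error bounds for finite difference and time-splitting methods for the Dirac equation in the nonrelativistic limit regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the resolution of finite difference time domain (FDTD) and time-splitting methods for the Dirac equation with time-dependent electric and magnetic potentials. The equation contains a parameter $0<\varepsilon\le1$ inversely proportional to the speed of light. For four FDTD methods with mesh size $h$ and time step $\tau$, the known bound $h^2/\varepsilon+\tau^2/\varepsilon^6$ is improved to the optimal bound $h^2+\tau^2/\varepsilon^6$. For the time-splitting Fourier pseudospectral (TSFP) method we find the exact order of the worst-case temporal error for all $\tau$ and $\varepsilon$, resonant or not. In particular, the bound $\tau^2/\varepsilon^2$ conjectured by Bao, Cai, Jia and Tang holds for $H^2$ data whenever $\tau\le c\varepsilon^2$ with $c<\pi$. Neither the threshold $\pi$ nor the regularity can be relaxed. Away from resonances the method converges uniformly in $\varepsilon$ with order one, even with a magnetic potential. The upper bounds extend to splitting methods of every order $p\ge2$.

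**Keywords:** Dirac equation, nonrelativistic limit regime, finite differences, time splitting, magnetic potential, resonance, $\varepsilon$-scalability

## 1. Introduction

The Dirac equation governs a relativistic spin-1/2 particle in an electromagnetic field. In dimensionless variables, on the periodic box $\Omega=(\mathbb R/2\pi\mathbb Z)^d$ with $d=1,2,3$, it reads

$$i\partial_t\Phi=(\mathcal T+W(t))\Phi,\qquad \Phi(0)=\Phi_0,\tag{1.1}$$

where

$$\mathcal T=-\frac i\varepsilon\,\alpha\cdot\nabla+\frac1{\varepsilon^2}\beta,\qquad W(t)=V(t,x)I-\alpha\cdot A(t,x).$$

Here $V$ and $A=(A_1,\dots,A_d)$ are the real electric and magnetic potentials. The Hermitian matrices $\alpha_1,\dots,\alpha_d,\beta$ anticommute and have square $I$, so both the two-component and the four-component forms are covered. When $\varepsilon\ll1$, solutions oscillate in time on the scale $\varepsilon^2$.

Bao, Cai, Jia and Tang [1] compared three classes of methods for (1.1). They obtained the error bound $h^2/\varepsilon+\tau^2/\varepsilon^6$ for four FDTD methods, and $h^{m_0}+\tau^2/\varepsilon^4$ for an exponential wave integrator (EWI-FP) and for TSFP. From their experiments they conjectured the TSFP bound

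$$h^{m_0}+\tau^2/\varepsilon^2\qquad\text{when }\tau\lesssim\varepsilon^2\tag{1.2}$$

(see [1, §5.1]). For the special steps $\tau=2\pi\varepsilon^2/N$, a bound of this type with an additional negative power of $N$ was given in [2] for the nonlinear equation, following [3].

The closest later work is that of Bao, Cai and Yin [4], who discovered super-resolution when $A\equiv0$. For Strang splitting they proved the bound $\tau^2+\min\{\varepsilon,\tau^2/\varepsilon^3\}$ for $H^4$ solutions. They also proved $\tau^2+\min\{\tau\varepsilon,\tau^2/\varepsilon\}$ for $H^5$ solutions when $|\sin(\tau/\varepsilon^2)|$ is bounded below. The nonlinear equation, again with $A\equiv0$, is treated in [5]. For higher order splittings, super-resolution has been observed numerically [4, 6]. Uniformly accurate integrators of a different kind are constructed in [7, 8].

Our aim is to find the true errors of the methods in [1]. For the splitting methods the answer is expressed through

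$$\theta=\frac{\tau}{\varepsilon^2},\qquad \mu=\min\{1,\theta\},\qquad \delta=\min_{k=1,2,\dots}|\theta-k\pi|,\qquad R_p=\mu^{p-1}\frac{\tau}{\tau+\delta}.\tag{1.3}$$

If the magnetic potential has size $a\in[0,1]$, we prove that a splitting method of order $p\ge2$ has temporal error at most a constant times

$$\tau^p+(a+\varepsilon)R_p$$

for $H^p$ data. For TSFP, where $p=2$, we prove a matching lower bound in all three parameters. For the FDTD methods we remove the factor $1/\varepsilon$ from the spatial error.

Several of our tools are known. The splitting into positive and negative energies is used as in [4, 9]. Writing local splitting errors as quadrature errors follows [10, 11]. Combining a frequency cut-off with summation by parts is the idea of regularity compensation oscillation [12], and summation by parts also underlies the nonresonant bounds of [4]. Here the cut-off is adapted to the distance $\delta$ from resonance, so that it leaves no extra remainder. For the FDTD methods we compare the numerical solution with a modified exact solution, built from the classical operator intertwining two pairs of projections [13].

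Section 2 treats the FDTD methods and Section 3 the splitting methods. Section 4 compares the results with published computations, and Section 5 concludes. The main proofs are in the appendices.

**Notation and assumptions.** Fix $T>0$, let $0<\varepsilon,\tau,h\le1$, and put $t_n=n\tau$. The $H^s(\Omega)$ norm is $\|\cdot\|_s$, and $\|\cdot\|=\|\cdot\|_0$. For an integer $p\ge2$ and $a\in[0,1]$ we use the assumption

$$(\mathrm A_p)\qquad \|\partial_t^\ell V(t)\|_{2p-2\ell}\le C_0,\qquad \|\partial_t^\ell A(t)\|_{2p-2\ell}\le C_0a,\qquad 0\le\ell\le p,\quad t\in\mathbb R,$$

with these derivatives continuous in $t$. The FDTD and TSFP methods involve only $t\in[0,T]$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $T$, $C_0$, the Sobolev indices and the method, but not on $\varepsilon,\tau,h,a,n$.

For $s\ge2$, $H^s$ is an algebra contained in $L^\infty$. If $W$ is bounded in $H^s$, Duhamel's formula therefore gives $\|\Phi(t)\|_s\lesssim\|\Phi_0\|_s$ on $[0,T]$.

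The symbol of $\mathcal T$ is $\lambda(\xi)J(\xi)$, where

$$\lambda(\xi)=\frac{\sqrt{1+\varepsilon^2|\xi|^2}}{\varepsilon^2},\qquad J(\xi)=\frac{\varepsilon\alpha\cdot\xi+\beta}{\sqrt{1+\varepsilon^2|\xi|^2}},\qquad J^2=I.$$

Its spectral projections are $\Pi_\pm=(I\pm J)/2$. For $\xi,\eta\in\mathbb R^d$,

$$|\nabla\lambda(\xi)|\le\min\Big\{|\xi|,\frac1\varepsilon\Big\},\qquad 0\le\lambda(\xi)-\frac1{\varepsilon^2}\le\min\Big\{\frac{|\xi|^2}2,\frac{|\xi|}\varepsilon\Big\},\qquad |J(\xi)-J(\eta)|\le\varepsilon|\xi-\eta|.\tag{1.4}$$

The last inequality holds because radial projection onto the unit sphere is 1-Lipschitz outside the unit ball.

We use the uniform grid with $h=2\pi/M$ and $M$ even. Let $P_M$ and $I_M$ be projection and interpolation onto the frequencies $-M/2\le\xi_j<M/2$. The grid norm satisfies $\|u\|_{l^2}=\|I_Mu\|$, and we use the standard estimate

$$\|u-P_Mu\|+\|u-I_Mu\|\lesssim h^s\|u\|_s,\qquad s\ge2.\tag{1.5}$$

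## 2. FDTD methods and their sharp analysis

### 2.1. The methods

Let $\nabla_h$ be the centered difference gradient, and put $\mathcal T_h=-\frac i\varepsilon\alpha\cdot\nabla_h+\varepsilon^{-2}\beta$. All methods start from $\Phi^0=\Phi_0$ on the grid. The Crank–Nicolson method (CNFD) is

$$i\frac{\Phi^{n+1}-\Phi^n}\tau=\big(\mathcal T_h+W(t_n+\tau/2)\big)\frac{\Phi^{n+1}+\Phi^n}2.\tag{2.1}$$

The leap-frog and semi-implicit methods of [1] have the form

$$i\frac{\Phi^{n+1}-\Phi^{n-1}}{2\tau}=B_n\frac{\Phi^{n+1}+\Phi^{n-1}}2+(D+G_n)\Phi^n,\qquad n\ge1,\tag{2.2}$$

with the following Hermitian operators.

| Method | $B_n$ | $D$ | $G_n$ |
|---|---|---|---|
| LFFD | $0$ | $\mathcal T_h$ | $W(t_n)$ |
| SIFD1 | $\varepsilon^{-2}\beta+W(t_n)$ | $-\frac i\varepsilon\alpha\cdot\nabla_h$ | $0$ |
| SIFD2 | $\mathcal T_h$ | $0$ | $W(t_n)$ |

As in [1], their first step is

$$\Phi^1=\Phi_0-\sin(\tau/\varepsilon)\,\alpha\cdot\nabla\Phi_0-i\big(\sin(\tau/\varepsilon^2)\beta+\tau W(0)\big)\Phi_0.\tag{2.3}$$

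### 2.2. Stability

Fix $c_*<1$ and impose

$$\tau\sqrt{\varepsilon^{-4}+d(\varepsilon h)^{-2}}\le c_*\quad\text{for LFFD},\qquad \tau\sqrt d\le c_*\varepsilon h\quad\text{for SIFD1}.\tag{2.4}$$

No condition is needed for CNFD or SIFD2.

**Lemma 2.1.** *Let $u^n$ satisfy (2.1) or (2.2) with a term $f^n$ added on the right. Under (2.4), for $t_n\le T$,*

$$\|u^n\|_{l^2}\lesssim\|u^0\|_{l^2}+\|u^1\|_{l^2}+\max_{k<n}\|f^k\|_{l^2}.$$

*For CNFD the term $\|u^1\|_{l^2}$ can be omitted.*

*Proof.* For CNFD, pair the equation with $u^{n+1}+u^n$ and take imaginary parts. This gives $\|u^{n+1}\|_{l^2}\le\|u^n\|_{l^2}+\tau\|f^n\|_{l^2}$.

For (2.2), put

$$\mathcal E^n=\|u^{n+1}\|_{l^2}^2+\|u^n\|_{l^2}^2-2\tau\operatorname{Im}\langle Du^n,u^{n+1}\rangle.$$

Since $\tau\|D\|\le c_*$, we have $\mathcal E^n\asymp\|u^{n+1}\|_{l^2}^2+\|u^n\|_{l^2}^2$. Pairing with $u^{n+1}+u^{n-1}$ gives

$$\mathcal E^n-\mathcal E^{n-1}=2\tau\operatorname{Im}\langle G_nu^n+f^n,u^{n+1}+u^{n-1}\rangle.$$

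Hence $\sqrt{\mathcal E^n}\le(1+C\tau)\sqrt{\mathcal E^{n-1}}+C\tau\|f^n\|_{l^2}$, and the claim follows. $\square$

### 2.3. Error estimates

Let $\mathbf e^n=\Phi(t_n)-\Phi^n$ on the grid. The next two results are proved in Appendix A.

**Theorem 2.2.** *Assume $(\mathrm A_2)$ and (2.4), and let $3\le s\le4$. Each of the four methods satisfies*

$$\|\mathbf e^n\|_{l^2}\lesssim\Big(\Lambda_s+\frac{\tau^2}{\varepsilon^6}\Big)\|\Phi_0\|_s,\qquad \Lambda_s=\frac{h^2}{\max\{\varepsilon,\sqrt h\}^{4-s}},\qquad t_n\le T.$$

*In particular, $\Lambda_4=h^2$ and $\Lambda_3=\min\{h^2/\varepsilon,\ h^{3/2}\}$.*

**Proposition 2.3.** *Both terms are optimal for each of the four methods, already when $W=0$.*

1. *For $h\le1/4$ and every $\varepsilon$, there is $\Phi_0$ with $\|\Phi_0\|_s=1$ and $\liminf_{\tau\to0}\max_{t_n\le T}\|\mathbf e^n\|_{l^2}\gtrsim\Lambda_s$.*
2. *If $\Phi_0$ is a constant unit spinor with $\beta\Phi_0=\Phi_0$, $\varepsilon$ is small and $\tau\le\varepsilon^3$, then $\max_{t_n\le T}\|\mathbf e^n\|_{l^2}\gtrsim\tau^2/\varepsilon^6$.*

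Thus the $\varepsilon$-scalability of the FDTD methods is $\tau=O(\varepsilon^3)$ and $h=O(1)$. The restriction $h=O(\sqrt\varepsilon)$ is unnecessary even with three spatial derivatives, the number used in [1]. Our hypotheses are placed on the data and the potentials, whereas [1] assumes derivative bounds on the solution.

## 3. Time-splitting methods and their sharp analysis

### 3.1. The methods

A splitting method computes $\Phi^{[n+1]}=S_n\Phi^{[n]}$ from $\Phi^{[0]}=\Phi_0$, where

$$S_n=e^{-i(1-c_L)\tau\mathcal T}e^{-ib_L\tau W(t_n+c_L\tau)}e^{-i(c_L-c_{L-1})\tau\mathcal T}\cdots e^{-ib_1\tau W(t_n+c_1\tau)}e^{-ic_1\tau\mathcal T}\tag{3.1}$$

and $b_j,c_j$ are fixed real numbers. It has *order $p$* if $S_n=e^{-i\tau(\mathcal T+W)}+O(\tau^{p+1})$ whenever $\mathcal T$ and $W$ are replaced by arbitrary constant matrices.

The TSFP method of [1] uses the Strang step

$$S_n=e^{-i\tau\mathcal T/2}\exp\Big(-i\int_{t_n}^{t_{n+1}}W(t)\,dt\Big)e^{-i\tau\mathcal T/2}.\tag{3.2}$$

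We include it as a method of order $2$, with $L=1$, $b_1=1$ and $c_1=1/2$.

The fully discrete solution $\Phi_M^n$ starts from $I_M\Phi_0$ and applies $I_M$ after each potential factor. We write $\mathbf e^{[n]}=\Phi(t_n)-\Phi^{[n]}$ for the temporal error.

### 3.2. Error estimates

The main result requires no relation between $\tau$, $h$ and $\varepsilon$. It is proved in Appendix B.

**Theorem 3.1.** *Let the method have order $p\ge2$, and assume $(\mathrm A_p)$. Then*

$$\|\mathbf e^{[n]}\|\lesssim\big(\tau^p+(a+\varepsilon)R_p\big)\|\Phi_0\|_p,\qquad t_n\le T.\tag{3.3}$$

*This estimate also holds for complex-valued potentials. If the potentials are real, $m_0\ge p$ and $\sup_t\|W(t)\|_{m_0}\lesssim1$, then*

$$\|\Phi(t_n)-\Phi_M^n\|\lesssim\big(h^{m_0}+\tau^p+(a+\varepsilon)R_p\big)\|\Phi_0\|_{m_0}.\tag{3.4}$$

**Corollary 3.2.** *In the setting of Theorem 3.1, let $\|\Phi_0\|_p\le1$, and fix $c<\pi$ and $\delta_*>0$.*

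1. *If $\tau\le c\varepsilon^2$, then $\|\mathbf e^{[n]}\|\lesssim\tau^p/\varepsilon^{2p-2}$. In particular, by (3.4), the conjectured bound (1.2) holds for every $m_0\ge2$.*
2. *If $\delta\ge\delta_*$, then $\|\mathbf e^{[n]}\|\lesssim\tau$ uniformly in $\varepsilon$.*
3. *If $A\equiv0$, then $\|\mathbf e^{[n]}\|\lesssim\tau^{1/2}$ for all steps, and $\|\mathbf e^{[n]}\|\lesssim\tau^{3/2}$ when $\delta\ge\delta_*$.*

*Proof.* If $\delta$ is bounded below, then $R_p\lesssim\tau\mu^{p-1}$. This gives the first two statements. For the third, use $\varepsilon\mu^{p-1}\le\varepsilon\sqrt\theta=\sqrt\tau$. $\square$

The third statement gives the uniform rates of [4] for $H^2$ data in place of $H^4$ and $H^5$ data. Applied with $p=2$, it covers every method (3.1) of order at least two. It therefore proves the uniform rates observed for the compact sixth order scheme in [6].

### 3.3. Lower bounds

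The following two theorems are proved in Appendix C. The first shows that (3.3) is the exact worst-case error of TSFP throughout the parameter range.

**Theorem 3.3.** *There is $v>0$, depending only on $T$ and $d$, with the following property. Let $V=2v\cos x_1$ and $A=(av,0,\dots,0)$, and let $\Phi_0$ be a constant unit spinor with $\beta\Phi_0=\Phi_0$. Then the Strang method (3.2) satisfies*

$$\max_{t_n\le T}\|\mathbf e^{[n]}\|\asymp\tau^2+(a+\varepsilon)R_2$$

*for all $0<\varepsilon\le1$, $0\le a\le1$ and $0<\tau\le\min\{1,T\}$.*

The second shows that, with a magnetic potential, this worst case is typical. Define

$$\chi(z)=\int_0^1e^{izs}\,ds-\sum_{j=1}^Lb_je^{izc_j}.$$

For the Strang method, $|\chi(2\theta)|=1-\frac{\sin\theta}\theta\asymp\mu^2$ for all $\theta>0$.

**Theorem 3.4.** *Fix a method of order $p\ge2$, potentials satisfying $(\mathrm A_p)$, and $\Phi_0\in H^p$ with $|A(0,\cdot)|\,|\Phi_0|\not\equiv0$. For each $\gamma>0$ there are $c,\rho_0>0$, depending on these data, such that*

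$$\max_{t_n\le T}\|\mathbf e^{[n]}\|\ge cR_p\qquad\text{whenever }\tau,\varepsilon\le\rho_0\text{ and }|\chi(2\theta)|\ge\gamma\mu^p.$$

*In particular, the Strang error is of exact order $R_2$ for all sufficiently small $\tau$ and $\varepsilon$.*

**Remark 3.5 (resonance).** At $\tau=\pi\varepsilon^2$ we have $R_2=1$, so the Strang error does not tend to zero. Hence (1.2) fails at $c=\pi$.

No method (3.1) of order $p\ge2$ avoids resonance. Indeed, $\chi(2k\pi)=-\sum_jb_je^{2\pi ikc_j}$ for $k\ge1$. If all these sums vanished, a Vandermonde argument would give $\sum_jb_j=0$, whereas $\sum_jb_j=1$. So for some $k$, the error in Theorem 3.4 stays bounded away from zero along $\tau=k\pi\varepsilon^2\to0$.

**Remark 3.6 (regularity).** The $H^2$ norm in the Strang estimate cannot be replaced by an $H^s$ norm with $s<2$. Take $W=-\alpha_1$, $1/\varepsilon\in\mathbb N$, $\xi=(1/\varepsilon,0,\dots,0)$ and $\tau=\pi\varepsilon^2/\sqrt2$. Let $\Phi_0=e^{i\xi\cdot x}u$, where $J(\xi)u=u$ and $|u|=1$.

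On this mode $J=(\alpha_1+\beta)/\sqrt2$ and $S_n=-Je^{i\tau\alpha_1}J=-e^{i\tau\beta}$. Therefore $|\Pi_-\Phi^{[n]}|=|\sin t_n|/\sqrt2$, while $|\Pi_-\Phi(t)|=|\Pi_-e^{-it(\lambda J-\alpha_1)}u|=O(\varepsilon^2)$. The error is of order one, but $(\tau^2/\varepsilon^2)\|\Phi_0\|_s\asymp\varepsilon^{2-s}$.

## 4. Comparison of spatial and temporal resolution

The computations in [1, §5.1] illustrate these results. The table lists the TSFP errors reported there for $\varepsilon=2^{-5}$, together with $R_2$.

| $\tau$ | $0.4$ | $0.4/4$ | $0.4/4^2$ | $0.4/4^3$ | $0.4/4^4$ | $0.4/4^5$ | $0.4/4^6$ |
|---|---|---|---|---|---|---|---|
| Error in [1] | 8.73E-1 | 2.25E-1 | 2.33E-1 | 2.49E-1 | 4.98E-3 | 2.55E-4 | 1.58E-5 |
| $R_2$ | 2.51E-1 | 7.29E-2 | 5.08E-2 | 5.08E-2 | 1.01E-3 | 5.70E-5 | 3.21E-6 |
| Ratio | 3.5 | 3.1 | 4.6 | 4.9 | 4.9 | 4.5 | 4.9 |

The plateau in the second to fourth entries occurs because $\delta$ decreases along with $\tau$ for these particular steps.

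The experiment in [1] that indicated a spatial FDTD error $h^2/\varepsilon$ used the wave number $\xi=9\pi$ and $\varepsilon\ge1/16$. The leading frequency error of centered differences is $h^2\xi^4/(6\sqrt{1+\varepsilon^2\xi^2})$. It grows like $1/\varepsilon$ only while $\varepsilon\xi\gtrsim1$, which is the range that was tested.

**Remark 4.1.** The EWI-FP method admits no analogous improvement of its $\varepsilon$-scalability. Take $W=I$ and a constant $\Phi_0$ with $\beta\Phi_0=\Phi_0$, and write the numerical solution as $e^{-in\theta}z_n\Phi_0$. The scheme of [1] becomes $z_0=1$, $z_1=1+O(\tau)$ and

$$z_{n+1}=z_n-i\tau\int_0^1e^{i\theta s}\big[z_n+s(z_n-e^{i\theta}z_{n-1})\big]ds.$$

Since $z_n-z_{n-1}=O(\tau)$, we get $z_n=e^{-i\Gamma t_n}+O(\tau)$, where

$$\Gamma=\int_0^1e^{i\theta s}\big[1+s(1-e^{i\theta})\big]ds=1+\tfrac5{12}\theta^2+O(\theta^3).$$

The exact value is $e^{-it_n}$. For fixed small $\theta$ and $\varepsilon\to0$, the error is therefore of order $\theta^2=\tau^2/\varepsilon^4$.

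For smooth data and general electromagnetic potentials, the results are summarized as follows.

| Method | Bound in [1] | Bound here | $\varepsilon$-scalability |
|---|---|---|---|
| FDTD | $h^2/\varepsilon+\tau^2/\varepsilon^6$ | $h^2+\tau^2/\varepsilon^6$ | $h=O(1)$, $\tau=O(\varepsilon^3)$ |
| EWI-FP | $h^{m_0}+\tau^2/\varepsilon^4$ | unchanged | $h=O(1)$, $\tau=O(\varepsilon^2)$ |
| TSFP | $h^{m_0}+\tau^2/\varepsilon^4$ | $h^{m_0}+R_2$ | $h=O(1)$, nonresonant $\tau=O(1)$ |

Nonresonant steps are always available, since every interval $[\tau_0/3,\tau_0]$ contains a step with $\delta\ge\pi/2$.

## 5. Conclusion

The FDTD methods need no spatial refinement as $\varepsilon\to0$, but their restriction $\tau=O(\varepsilon^3)$ is necessary. The worst-case temporal error of TSFP is of exact order $\tau^2+(a+\varepsilon)R_2$. This formula contains the conjectured bound $\tau^2/\varepsilon^2$, uniform first order convergence for nonresonant steps, and the failure of convergence at resonant steps with a magnetic potential. The corresponding upper bound holds for every splitting order $p\ge2$.

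## Appendix A. Proofs for the FDTD methods

**Proof of Theorem 2.2.** Normalize $\|\Phi_0\|_s=1$. We have $\|\Phi(t)\|_s\lesssim1$. Differentiating (1.1) and using $(\mathrm A_2)$ gives

$$\|\partial_t^j\Phi(t)\|_{3-j}\lesssim\varepsilon^{-2j},\qquad 0\le j\le3.\tag{A.1}$$

*Step 1: the comparison function.* The symbol of $\mathcal T_h$ is $\lambda(\xi_h)J(\xi_h)$, where $(\xi_h)_j=\sin(h\xi_j)/h$. Note that $|\xi_h|\le|\xi|$ and $|\xi-\xi_h|\le h^2|\xi|^3/6$.

Put $r=\max\{\varepsilon,\sqrt h\}$. Let $N=h^{-1/2}$ if $\varepsilon\le\sqrt h$, and $N=h^{-1}$ otherwise. In both cases

$$\min\{N,1/\varepsilon\}=1/r,\qquad h^s\le N^{-s}\le\Lambda_s,\qquad h^2\le N^{-2}\le h.$$

Define a Fourier multiplier $Q$ and a function $\Psi$ by

$$Q(\xi)=\tfrac12\big(I+J(\xi_h)J(\xi)\big)\mathbf 1_{|\xi|\le N},\qquad\Psi=Q\Phi.$$

On functions with frequencies $|\xi|\le N$, the $l^2$ and $L^2$ norms agree. For these frequencies, (1.4) gives $|Q(\xi)-I|\le\varepsilon h^2|\xi|^3$. To the remaining frequencies apply $\|u\|_{l^2}\lesssim\|u\|+h^\sigma\|u\|_\sigma$ with $\sigma=s$ or $\sigma=2$, which follows from (1.5). We obtain

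$$\|(Q-I)u\|_{l^2}\lesssim\Lambda_s\|u\|_s,\qquad\|(Q-I)u\|_{l^2}\lesssim h\|u\|_2.\tag{A.2}$$

*Step 2: the spatial defect.* Since $J^2=I$, the symbol of $Q\mathcal T-\mathcal T_hQ$ is

$$\tfrac12\big(\lambda(\xi)-\lambda(\xi_h)\big)\big(J(\xi)+J(\xi_h)\big)\mathbf 1_{|\xi|\le N}.$$

By (1.4), its norm is at most

$$h^2|\xi|^3\min\{|\xi|,1/\varepsilon\}\mathbf 1_{|\xi|\le N}\le h^2r^{s-4}|\xi|^s=\Lambda_s|\xi|^s.$$

Moreover,

$$i\partial_t\Psi-(\mathcal T_h+W)\Psi=(Q\mathcal T-\mathcal T_hQ)\Phi+(Q-I)(W\Phi)-W(Q-I)\Phi.$$

By (A.2), the right side is $O(\Lambda_s)$ in $l^2$.

*Step 3: the temporal defect.* Insert $\Psi(t_n)$ into (2.1) or (2.2) and expand about the central time. By Step 2 and (A.1), the defect $f^n$ satisfies

$$\|f^n\|_{l^2}\lesssim\Lambda_s+\tau^2\sup_t\big(\|\partial_t^3\Psi\|+\varepsilon^{-2}\|\partial_t^2\Psi\|_1\big)\lesssim\Lambda_s+\tau^2/\varepsilon^6.$$

*Step 4: the starting values.* By (A.2), $\|\Psi(0)-\Phi^0\|_{l^2}\lesssim\Lambda_s$. For the first step (2.3), the inequality $|\sin y-y|\le y^2$ and (A.1) give, in $l^2$,

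$$\Phi^1=\Phi_0+\tau\partial_t\Phi(0)+O(\tau^2/\varepsilon^4),\qquad\Psi(\tau)=Q\big(\Phi_0+\tau\partial_t\Phi(0)\big)+O(\tau^2/\varepsilon^4).$$

Both parts of (A.2) now yield

$$\|\Psi(\tau)-\Phi^1\|_{l^2}\lesssim\Lambda_s+\tau h/\varepsilon^2+\tau^2/\varepsilon^4\lesssim\Lambda_s+\tau^2/\varepsilon^4.$$

Apply Lemma 2.1 to $\Psi(t_n)-\Phi^n$, and add $\|\Phi(t_n)-\Psi(t_n)\|_{l^2}\lesssim\Lambda_s$. $\square$

**Proof of Proposition 2.3.** (1) Take $\xi=(\lceil1/r\rceil,0,\dots,0)$ and the datum $e^{i\xi\cdot x}u$, with $J(\xi)u=u$ and $|u|=1$. Its $H^s$ norm is of order $r^{-s}$. As $\tau\to0$, the numerical amplitude converges to $e^{-it\lambda(\xi_h)J(\xi_h)}u$.

Since $\xi\cdot\xi_h\ge0$, we have $|\Pi_+(\xi_h)u|^2\ge1/2$. Projecting with $\Pi_+(\xi_h)$ shows that the limiting error has amplitude at least $\sqrt2\,|\sin(t\Delta/2)|$, where

$$\Delta=\lambda(\xi)-\lambda(\xi_h)=\frac{|\xi|^2-|\xi_h|^2}{\sqrt{1+\varepsilon^2|\xi|^2}+\sqrt{1+\varepsilon^2|\xi_h|^2}}.$$

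Here $h|\xi|\le1$ and $\varepsilon|\xi|\le2$. Thus $\Delta\asymp h^2r^{-4}$ and $\Delta\le h^2|\xi|^4/6<\pi$. Take $t=\min\{1,T\}$ and normalize the datum.

(2) On the zero mode the principal amplification factor is $e^{-i\vartheta}$. Here $\vartheta=2\arctan(\theta/2)$ for CNFD, $\vartheta=\arcsin\theta$ for LFFD, and $\vartheta=\arctan\theta$ for SIFD1 and SIFD2. Since $\theta\le\varepsilon$ is small, $|\vartheta-\theta|\asymp\theta^3$.

For (2.2) the second root is $-1+O(\theta)$, and the first step has factor $e^{-i\vartheta}+O(\theta^2)$. So in all cases $\Phi^n=(e^{-in\vartheta}+O(\theta^2))\Phi_0$. For $n=\lfloor\min\{1,T\}/\tau\rfloor$, the phase error $n|\vartheta-\theta|$ is at most $1$ and is of order $\theta^2/\varepsilon^2=\tau^2/\varepsilon^6$. It dominates $O(\theta^2)$ when $\varepsilon$ is small. $\square$

## Appendix B. Proof of Theorem 3.1

Put $\kappa=a+\varepsilon\le2$ and $E=e^{-i\tau\mathcal T}$, and let $U_n$ be the exact propagator from $t_n$ to $t_{n+1}$. We write $\mathcal O(c)$ for an operator of norm $\lesssim c$ from $H^p$ to $L^2$. The potentials may be complex until the final step. Note that

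$$\tau\le\mu,\qquad\delta\le\pi,\qquad\tau\mu^{p-1}\lesssim R_p.$$

### B.1. Kernel estimates

The kernel of an operator $B$ is defined by $\widehat{Bu}(\xi)=\sum_\eta B(\xi,\eta)\widehat u(\eta)$. Write

$$k=\xi-\eta,\qquad\langle k\rangle=1+|k|,\qquad w=1+|\xi|+|\eta|,\qquad\phi=\frac\tau2\big(\lambda(\xi)+\lambda(\eta)\big).$$

Then $\langle k\rangle\le w$, and (1.4) gives

$$|\lambda(\xi)-\lambda(\eta)|\le|k|w,\qquad0\le\phi-\theta\le\min\{\tau w^2,\tau w/\varepsilon\},\qquad\phi\le\theta w,\qquad\min\{1,\phi\}\le\mu w.\tag{B.1}$$

**Lemma B.1.** *Let $j,s\ge0$ and $s+j\le p$. If $|B(\xi,\eta)|\le w^jg(k)$, then $\|Bu\|_s\lesssim\|\langle\cdot\rangle^pg\|_{\ell^2}\|u\|_{s+j}$.*

*Proof.* We have

$$\langle\xi\rangle^sw^j\lesssim\max\{\langle k\rangle,\langle\eta\rangle\}^{s+j}\le\langle\eta\rangle^{s+j}\big(1+\langle k\rangle^p\langle\eta\rangle^{-p}\big).$$

Since $p>d/2$, Cauchy–Schwarz bounds the $\ell^1$ norms of $g$ and of $\langle\cdot\rangle^{s+j-p}\widehat u$ by $\|\langle\cdot\rangle^pg\|_{\ell^2}$ and $\|u\|_{s+j}$, respectively. Apply Young's inequality to the two convolutions. $\square$

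Decompose the potential as

$$W=W^{\rm d}+W^{\rm o},\qquad W^{\rm d}=\sum_\pm\Pi_\pm W\Pi_\pm,\qquad W^{\rm o}=W_++W_-,\qquad W_\pm=\Pi_\pm W\Pi_\mp.$$

Define

$$g_t(k)=\sum_{\ell=0}^p\langle k\rangle^{p-2\ell}\big(|\partial_t^\ell\widehat V(t,k)|+a^{-1}|\partial_t^\ell\widehat A(t,k)|\big),$$

omitting the magnetic term if $a=0$. By $(\mathrm A_p)$, $\|\langle\cdot\rangle^pg_t\|_{\ell^2}\lesssim1$. The potential $V$ is scalar, and $|\Pi_\pm(\xi)\Pi_\mp(\eta)|\le\varepsilon|k|/2$ by (1.4). Hence

$$|\partial_t^\ell\widehat W(t,k)|\lesssim\langle k\rangle^{2\ell-p}g_t(k),\qquad|\partial_t^\ell W_\pm(t;\xi,\eta)|\lesssim\kappa\langle k\rangle^{2\ell+1-p}g_t(k).\tag{B.2}$$

Fix $n$ and set $Y(\sigma)=e^{i\sigma\mathcal T}W(t_n+\sigma)e^{-i\sigma\mathcal T}$, with the corresponding parts $Y^{\rm d}$ and $Y^{\rm o}$. The two blocks of $Y^{\rm d}$ carry the phases $e^{\pm i\sigma(\lambda(\xi)-\lambda(\eta))}$, and those of $Y^{\rm o}$ carry $e^{\pm2i\sigma\phi/\tau}$. With $g=g_{t_n+\sigma}(k)$, the Leibniz rule, (B.1) and (B.2) give

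$$|\partial_\sigma^jY^{\rm d}(\xi,\eta)|\lesssim\sum_{\ell\le j}(\langle k\rangle w)^{j-\ell}\langle k\rangle^{2\ell-p}g\lesssim w^jg,\qquad j\le p,$$

$$|\partial_\sigma^jY^{\rm o}(\xi,\eta)|\lesssim\kappa\sum_{\ell\le j}(\varepsilon^{-2}w)^{j-\ell}\langle k\rangle^{2\ell+1-p}g\lesssim\kappa\varepsilon^{-2j}w^jg,\qquad j\le p-1.$$

In these ranges of $j$, and for $s+j\le p$, Lemma B.1 yields

$$\|\partial_\sigma^jY^{\rm d}\|_{H^{s+j}\to H^s}\lesssim1,\qquad\|\partial_\sigma^jY^{\rm o}\|_{H^{s+j}\to H^s}\lesssim\kappa\varepsilon^{-2j}.\tag{B.3}$$

### B.2. The local error

**Lemma B.2.** *Let $F(t)$ have the kernel $\sum_\pm\chi(\pm2\phi)W_\pm(t;\xi,\eta)$. Then*

$$U_n-S_n=-i\tau EF(t_n)+\mathcal O\big(\tau^{p+1}+\kappa\tau^2\mu^{p-1}\big).$$

*Proof.* In (3.2), replacing the integral by $\tau W(t_n+\tau/2)$ changes $S_n$ by $\mathcal O(\tau^3)$, because $\partial_t^2W\in L^2$ and $H^2\subset L^\infty$. It therefore suffices to treat (3.1), which can be written as

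$$S_n=E\,e^{-ib_L\tau Y(c_L\tau)}\cdots e^{-ib_1\tau Y(c_1\tau)}.$$

Expand these exponentials and subtract the result from the Dyson series of $U_n$. Since $Y$ is bounded on $L^2$,

$$E^{-1}(U_n-S_n)=\sum_{q=1}^p(-i\tau)^q\int Y(\tau s_q)\cdots Y(\tau s_1)\,d\nu_q(s)+\mathcal O(\tau^{p+1}).\tag{B.4}$$

Here $\nu_q$ is Lebesgue measure on $\{0<s_1<\dots<s_q<1\}$ minus a finite combination of point masses that depends only on the method. In particular, $\chi(z)=\int e^{izs}d\nu_1(s)$.

The measure $\nu_q$ annihilates polynomials of degree at most $p-q$. To see this, replace $\mathcal T$ by $\operatorname{diag}(y_0,\dots,y_q)$ and $W$ by the matrix with ones on the first subdiagonal. The $(q,0)$ entry of $E^{-1}(U_n-S_n)$ is then exactly

$$(-i\tau)^q\int\exp\Big(i\tau\sum_js_j(y_j-y_{j-1})\Big)d\nu_q(s).$$

This is $O(\tau^{p+1})$ for every $y$, which proves the assertion.

Insert $Y=Y^{\rm d}+Y^{\rm o}$ into (B.4). There are three kinds of terms.

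*Only diagonal factors.* Subtract the Taylor polynomial of degree $p-q$ from the integrand. Applying (B.3) factor by factor bounds its derivatives of order $p-q+1$. The term is $\mathcal O(\tau^q\tau^{p-q+1})=\mathcal O(\tau^{p+1})$.

*At least one off-diagonal factor, with $q\ge2$.* By (B.3) with $j=0$, the term is $\mathcal O(\kappa\tau^2)$. The Taylor argument now involves at most $p-1$ derivatives, so the term is also

$$\mathcal O\big(\kappa\tau^{p+1}\varepsilon^{-2(p-1)}\big)=\mathcal O(\kappa\tau^2\theta^{p-1}).$$

Together these give $\mathcal O(\kappa\tau^2\mu^{p-1})$.

*The off-diagonal term with $q=1$.* Expand only the potential:

$$W_\pm(t_n+\tau s)=\sum_{\ell<p}\frac{(\tau s)^\ell}{\ell!}\partial_t^\ell W_\pm(t_n)+\mathcal O(\tau^p).$$

The remainder contributes $\mathcal O(\tau^{p+1})$ to (B.4), and $\ell=0$ contributes $-i\tau F(t_n)$. The moment conditions on $\nu_1$ give

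$$\Big|\int s^\ell e^{izs}d\nu_1(s)\Big|\lesssim\min\{1,|z|\}^{p-\ell},\qquad0\le\ell<p.\tag{B.5}$$

So for $1\le\ell<p$, the kernel of the $\ell$-th contribution is bounded by a constant times

$$\tau^{\ell+1}(\mu w)^{p-\ell}\kappa\langle k\rangle^{2\ell+1-p}g_{t_n}(k)\le\kappa\tau^2\mu^{p-1}w^pg_{t_n}(k).$$

Lemma B.1 completes the proof. $\square$

### B.3. Cancellation of the leading term

**Lemma B.3.** *There are operators $K(t)$ such that $K$ and $\partial_tK$ are $\mathcal O(\kappa R_p)$, and*

$$-i\tau EF(t)=K(t)E-EK(t)+\mathcal O(\tau\kappa R_p).$$

*Proof.* If $\delta\le\tau$, then $\theta\ge\pi-1$ and $R_p\ge1/2$. Since $F=\mathcal O(\kappa)$, we can take $K=0$.

Suppose that $\delta>\tau$, so that $\tau\mu^{p-1}/\delta\le2R_p$. Define

$$K(t;\xi,\eta)=\mathbf 1_{\phi-\theta\le\delta/2}\sum_\pm\frac{-i\tau\chi(\pm2\phi)}{e^{\pm2i\phi}-1}\,W_\pm(t;\xi,\eta).$$

On the set $\phi-\theta\le\delta/2$ we have $\operatorname{dist}(\phi,\pi\mathbb Z)\ge\min\{\phi,\delta/2\}$. Hence $|e^{\pm2i\phi}-1|\gtrsim\delta\min\{1,\phi\}$ there. By (B.5) and (B.1), the scalar factor in $K$ is bounded by a constant times

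$$\frac\tau\delta\min\{1,\phi\}^{p-1}\lesssim R_pw^{p-1}.$$

By (B.2), the kernels of $W_\pm$ and $\partial_tW_\pm$ are $\lesssim\kappa wg_t(k)$. Lemma B.1 gives the bounds on $K$ and $\partial_tK$.

The map $K\mapsto E^{-1}KE$ multiplies the two blocks of the kernel by $e^{\pm2i\phi}$. Thus the kernel of $-i\tau F-(E^{-1}KE-K)$ vanishes where $\phi-\theta\le\delta/2$, and is $\lesssim\tau\kappa g_t(k)$ elsewhere. By Lemma B.1 it remains to show that

$$1\lesssim R_pw^p\qquad\text{when }\phi-\theta>\delta/2.$$

If $\theta\ge1$, then (B.1) gives $1\le2\tau w^2/\delta\lesssim R_pw^p$. If $\theta<1$, then $\delta>2$, and (B.1) gives $1\le\tau w/\varepsilon$. Because $p\le2p-2$,

$$1\le(\tau/\varepsilon)^pw^p\le\tau\theta^{p-1}w^p\lesssim R_pw^p.\qquad\square$$

### B.4. The global error

Put $K_n=K(t_n)$ and $z^n=\mathbf e^{[n]}-K_n\Phi(t_n)$. From $\mathbf e^{[n+1]}=S_n\mathbf e^{[n]}+(U_n-S_n)\Phi(t_n)$ we obtain

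$$\begin{aligned}z^{n+1}-S_nz^n={}&\big[U_n-S_n-(K_nE-EK_n)\big]\Phi(t_n)\\&+\big[(S_n-E)K_n-K_n(U_n-E)-(K_{n+1}-K_n)U_n\big]\Phi(t_n).\end{aligned}$$

By Lemmas B.2 and B.3, the first bracket is $\mathcal O(\tau^{p+1}+\tau\kappa R_p)$. The second is $\mathcal O(\tau\kappa R_p)$, by Lemma B.3 and the bounds

$$\|S_n-E\|_{L^2\to L^2}\lesssim\tau,\qquad\|U_n-E\|_{H^p\to H^p}\lesssim\tau.$$

Consequently,

$$\|z^{n+1}\|\le(1+C\tau)\|z^n\|+C\tau(\tau^p+\kappa R_p)\|\Phi_0\|_p.$$

Both $\|z^0\|$ and $\|K_n\Phi(t_n)\|$ are $\lesssim\kappa R_p\|\Phi_0\|_p$. The discrete Gronwall inequality proves (3.3).

Finally, let the potentials be real. Each potential factor has the form $I+Z$ with $\|Z\|_{m_0}\lesssim\tau$. All semi-discrete stage values $u$ therefore satisfy $\|u\|_{m_0}\lesssim\|\Phi_0\|_{m_0}$.

Let $u_M$ be the corresponding fully discrete value. A free step preserves $\|u_M-P_Mu\|$. After a potential step, this difference becomes

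$$I_M\big[(I+Z)(u_M-P_Mu)\big]+I_M\big[Z(P_Mu-u)\big]+(I_M-P_M)(Zu).$$

The first term has norm $\|u_M-P_Mu\|$, since $I+Z$ is unitary at each grid point. By (1.5), the other two are $O(\tau h^{m_0}\|u\|_{m_0})$. Summing over the stages, and using (1.5) at the initial and final times, gives $\|\Phi_M^n-\Phi^{[n]}\|\lesssim h^{m_0}\|\Phi_0\|_{m_0}$. This proves (3.4). $\square$

## Appendix C. Proofs of the lower bounds

For $y>0$, put $[y]=\operatorname{dist}(y,\pi\mathbb Z)$ and $D_n(y)=\big|\sum_{l=0}^{n-1}e^{2ily}\big|$. Given $0<t_*\le\frac12\min\{1,T\}$, choose

$$n=\Big\lceil\frac{t_*}{\tau+[y]}\Big\rceil.\tag{C.1}$$

Either $n=1$ or $n\le2t_*/(\tau+[y])$. In both cases $n[y]\le\pi/2$, so

$$D_n(y)\ge\frac{2n}\pi,\qquad\frac{t_*\tau}{\tau+[y]}\le t_n\le\max\{\tau,2t_*\}.\tag{C.2}$$

We also have

$$\frac{\tau\mu^p}{\tau+[\theta]}\ge R_p.\tag{C.3}$$

For $\theta\ge1$ this follows from $[\theta]\le\delta$. For $\theta<1$ it follows from $\tau+[\theta]\le2\theta$ and $\delta>2$.

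**Proof of Theorem 3.3.** Put $\mathcal B=\tau^2+(a+\varepsilon)R_2$. The error $\mathbf e^{[n]}(v)$ is an entire $L^2$-valued function of $v$, and it vanishes at $v=0$. By (3.3) it is $O(\mathcal B)$ on the complex disc $|v|\le1$. Cauchy's estimates give

$$\|\mathbf e^{[n]}(v)-v\dot{\mathbf e}^n\|\le C|v|^2\mathcal B,\qquad|v|\le1/2,\tag{C.4}$$

where $\dot{\mathbf e}^n$ is the derivative at $v=0$. Explicitly,

$$\dot{\mathbf e}^n=-ie^{-it_n\mathcal T}\Big(\int_0^{t_n}f(t)\,dt-\tau\sum_{l<n}f(t_l+\tau/2)\Big),\qquad f(t)=e^{it(\mathcal T-\varepsilon^{-2})}(2\cos x_1-a\alpha_1)\Phi_0.$$

Let $\xi_0=(1,0,\dots,0)$ and $\omega=\lambda(\xi_0)-\varepsilon^{-2}\in[\sqrt2-1,1/2]$. Decompose $f$ orthogonally by Fourier mode and sign of energy. Each component is a fixed function times $e^{\pm2iyt/\tau}$. Three of them are listed below; the second size follows from $|\Pi_-(\xi_0)\Phi_0|^2=\frac12(1-(1+\varepsilon^2)^{-1/2})$.

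| Fixed function | Size | $y$ |
|---|---|---|
| $-a\alpha_1\Phi_0$ | $\asymp a$ | $\theta$ |
| $e^{ix_1}\Pi_-(\xi_0)\Phi_0$ | $\asymp\varepsilon$ | $\theta+\tau\omega/2$ |
| $e^{ix_1}\Pi_+(\xi_0)\Phi_0$ | $\asymp1$ | $\tau\omega/2$ |

The composite midpoint error of $e^{\pm2iyt/\tau}$ has modulus $\tau\big(1-\frac{\sin y}y\big)D_n(y)$. By (C.2) with $t_*=\frac12\min\{1,T\}$, its maximum over $t_n\le T$ is at least a constant times

$$\frac{\tau\min\{1,y\}^2}{\tau+[y]}.$$

For the first two components, $y\ge\theta$ and $[y]\le[\theta]+\tau$, so this quantity is $\gtrsim R_2$ by (C.3). For the third it is $\gtrsim\tau^2$. Orthogonality gives $\max_{t_n\le T}\|\dot{\mathbf e}^n\|\ge c\mathcal B$.

Choosing $v=\min\{1/2,c/(2C)\}$ in (C.4) proves the lower bound. The upper bound is (3.3). $\square$

**Proof of Theorem 3.4.** Constants may now depend on $\Phi_0$. Put $\rho=\max\{\tau,\varepsilon\}$ and $B=-\alpha\cdot A(0,\cdot)$. Then $B\beta=-\beta B$, and $|B\Phi_0|=|A(0,\cdot)|\,|\Phi_0|\not\equiv0$.

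By (B.1) and (B.5) with $\ell=1$,

$$|\chi(\pm2\phi)-\chi(\pm2\theta)|\lesssim\begin{cases}(\theta w)^{p-1}\,\theta\varepsilon w,&\theta<1,\\ \tau w^2,&\theta\ge1.\end{cases}$$

In both cases this is at most a constant times $\rho\mu^pw^p$. Also, by (1.4) and $(\mathrm A_p)$,

$$W_\pm(t)=\tfrac12(I\pm\beta)B+\mathcal O(\varepsilon+t).$$

Since $|\chi(\pm2\theta)|\lesssim\mu^p$, Lemma B.1 gives $F(t)=\chi(2\theta\beta)B+\mathcal O(\mu^p(\rho+t))$. Because $\tau/\mu=\max\{\tau,\varepsilon^2\}\le\rho$, Lemma B.2 becomes

$$U_l-S_l=-i\tau E\chi(2\theta\beta)B+\mathcal O\big(\tau\mu^p(\rho+t_l)\big).$$

Insert this into the identity

$$\mathbf e^{[n]}=\sum_{l<n}S_{n-1}\cdots S_{l+1}(U_l-S_l)\Phi(t_l).$$

Up to time $t_n$, the exact and numerical propagators differ from the free ones by $O(t_n)$ as operators on $L^2$. By (1.4), we also have $e^{-it\mathcal T}=e^{-it\beta/\varepsilon^2}+\mathcal O(\varepsilon+t)$. As $B$ is bounded on $L^2$ and on $H^p$, we obtain, in $L^2$,

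$$\mathbf e^{[n]}=-i\tau\chi(2\theta\beta)\sum_{l<n}e^{-i(n-l)\theta\beta}Be^{-il\theta\beta}\Phi_0+O\big(t_n\mu^p(\rho+t_n)\big).$$

Now $Be^{-il\theta\beta}=e^{il\theta\beta}B$ and $\chi(-z)=\overline{\chi(z)}$. The leading term therefore has norm exactly $\tau|\chi(2\theta)|D_n(\theta)\|B\Phi_0\|$.

Choose $n$ by (C.1) with $y=\theta$. Then (C.2) yields

$$\|\mathbf e^{[n]}\|\ge t_n\mu^p\Big(\frac{2\gamma}\pi\|B\Phi_0\|-C(\rho+t_*)\Big).$$

Fix $t_*$ and $\rho_0\le T$ so small that the bracket is at least $\gamma\|B\Phi_0\|/\pi$. By (C.2) and (C.3), $t_n\le T$ and $t_n\mu^p\ge t_*R_p$. This proves the theorem. $\square$

## References

[1] W. Bao, Y. Cai, X. Jia, Q. Tang, Numerical methods and comparison for the Dirac equation in the nonrelativistic limit regime, J. Sci. Comput. 71 (2017). Section numbers refer to the preprint arXiv:1504.02881.

[2] W. Bao, Y. Cai, X. Jia, J. Yin, Error estimates of numerical methods for the nonlinear Dirac equation in the nonrelativistic limit regime, Sci. China Math. 59 (2016).

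[3] P. Chartier, F. Méhats, M. Thalhammer, Y. Zhang, Improved error estimates for splitting methods applied to highly-oscillatory nonlinear Schrödinger equations, Math. Comp. 85 (2016).

[4] W. Bao, Y. Cai, J. Yin, Super-resolution of time-splitting methods for the Dirac equation in the nonrelativistic regime, Math. Comp. 89 (2020), 2141–2173.

[5] W. Bao, Y. Cai, J. Yin, Uniform error bounds of time-splitting methods for the nonlinear Dirac equation in the nonrelativistic regime without magnetic potential, SIAM J. Numer. Anal. 59 (2021).

[6] W. Gao, Z. He, J. Yin, A sixth-order compact time-splitting Fourier pseudospectral method for the Dirac equation, arXiv:2601.19172.

[7] W. Bao, Y. Cai, X. Jia, Q. Tang, A uniformly accurate multiscale time integrator pseudospectral method for the Dirac equation in the nonrelativistic limit regime, SIAM J. Numer. Anal. 54 (2016).

[8] Y. Cai, Y. Wang, Uniformly accurate nested Picard iterative integrators for the Dirac equation in the nonrelativistic limit regime, SIAM J. Numer. Anal. 57 (2019).

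[9] P. Bechouche, N. Mauser, F. Poupaud, (Semi)-nonrelativistic limits of the Dirac equation with external time-dependent electromagnetic field, Comm. Math. Phys. 197 (1998).

[10] T. Jahnke, C. Lubich, Error bounds for exponential operator splittings, BIT 40 (2000).

[11] M. Thalhammer, High-order exponential operator splitting methods for time-dependent Schrödinger equations, SIAM J. Numer. Anal. 46 (2008).

[12] W. Bao, Y. Feng, J. Yin, Improved uniform error bounds on time-splitting methods for the long-time dynamics of the Dirac equation with small potentials, arXiv:2112.03616.

[13] T. Kato, Perturbation Theory for Linear Operators, Springer, 1966.
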